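# Unitary averaging is local: Popa's averaging property and the relative Dixmier property

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every automorphism $\alpha$ of a unital C\*-algebra and every element $b$, we compute the distance from $0$ to the convex hull of the twisted unitary orbit $\{vb\alpha(v)^*\}$. It follows that Rørdam's necessary condition for the strong averaging property is always sufficient. We extend this to arbitrary bimodules inside a C\*-algebra, and characterize the relative Dixmier property for all unital inclusions. For example, if $A$ is simple and traceless, then $A\subseteq B$ has the relative Dixmier property if and only if it has a unique pseudo-expectation. Two examples give negative answers to a second question of Rørdam and to a question of Kwaśniewski and Meyer.

## 1. Introduction

Throughout, C\*-algebras, inclusions and homomorphisms are unital, except for ideals and hereditary subalgebras. "Trace" means tracial state, and "ucp" means unital completely positive. Nothing is assumed separable.

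For an inclusion $A\subseteq B$, an automorphism $\alpha$ of $A$, and elements $x\in B$, $b\in A$, put
$$C_A(x)=\overline{\operatorname{conv}}\{vxv^*:v\in U(A)\},\qquad C_A^\alpha(b)=\overline{\operatorname{conv}}\{vb\alpha(v)^*:v\in U(A)\},$$
with closures in norm. The inclusion has the *relative Dixmier property* if $C_A(x)\cap\mathbb C1\neq\emptyset$ for all $x\in B$. The automorphism has the *averaging property* (AveP) if $0\in C^\alpha_A(1)$. It has the *strong averaging property* (SAveP) if $0\in C_A^\alpha(b)$ for all $b\in A$. These notions come from Popa [Po] and Rørdam [R].

### Previously known results

Call $\alpha$ *residually (properly) outer* if it is (properly) outer on every non-zero invariant quotient. Let $\bar\alpha_{\rm fin}$ be its extension to the finite part of $A^{**}$. To my knowledge, the best result on (SAveP) is Rørdam's [R, Theorem 2.18]:

1. If $\alpha$ has (SAveP), then $\alpha$ is residually outer and $\bar\alpha_{\rm fin}$ is properly outer.
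2. If $A$ is separable, these two conditions imply that $\operatorname{Ad}u\circ\alpha$ has (AveP) for all $u\in U(A)$.
3. If $A$ is separable, $\alpha$ is residually *properly* outer, and $\bar\alpha_{\rm fin}$ is properly outer, then $\alpha$ has (SAveP).

Rørdam proved the converse of (1) for commutative algebras, and for separable algebras that are simple or of stable rank one. He asked whether it holds in general [R, Question 2.24], expecting that it does not. He also asked whether the conclusion of (2) implies (SAveP) [R, Question 2.5].

For inclusions, norm averaging was understood in special cases. The case $B=A$ is due to Haagerup–Zsidó [HZ] and Archbold–Robert–Tikuisis [ART]. Averaging into an abelian subalgebra was characterized in [ABG]. Popa [Po] gave sufficient conditions for finite-index inclusions and for crossed products, and [R, Corollary 3.3] reduces the crossed product case to (SAveP). The results of Marrakchi [Mar] and Zhou [Zh] concern weak\* closed convex hulls in von Neumann algebras.

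### New results

**Definition.** A *local model* of $A$ is a homomorphism $\pi:A\to D$ of one of two kinds.

* *Tracial:* the GNS map $\pi_\tau:A\to\pi_\tau(A)''$ of an extremal trace $\tau$. Here $D$ is a finite factor, whose trace we also call $\tau$.
* *Traceless:* the quotient map $A\to A/\mathfrak m$, where $\mathfrak m$ is a maximal ideal and $A/\mathfrak m$ has no trace.

In both cases $D$ is a simple C\*-algebra, and every $A$ has at least one local model.

Say that $\alpha$ is *inner at* $\pi$ if $\pi\circ\alpha=\operatorname{Ad}w\circ\pi$ for some $w\in U(D)$. Such a $w$ is unique up to a scalar, and we then put
$$d_\pi(b)=\begin{cases}|\tau(\pi(b)w)|&\text{if $\pi$ is tracial},\\ \min\{|\rho(\pi(b)w)|:\rho\text{ a state on }D\}&\text{if $\pi$ is traceless}.\end{cases}$$
If $\alpha$ is not inner at $\pi$, put $d_\pi(b)=0$.

**Theorem A.** *For every automorphism $\alpha$ of $A$ and every $b\in A$,*
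$$\operatorname{dist}(0,C_A^\alpha(b))=\max_\pi d_\pi(b),$$
*where $\pi$ ranges over the local models of $A$. Moreover, the following are equivalent:*

1. *$\alpha$ has (SAveP);*
2. *$\alpha$ is residually outer and $\bar\alpha_{\rm fin}$ is properly outer;*
3. *$\alpha$ is not inner at any local model.*

So Rørdam's Question 2.24 has a positive answer, even without separability. Taking $b=1$ characterizes (AveP). For $\alpha=\mathrm{id}$ the formula is contained in [ART, §4].

The automorphism can be replaced by an arbitrary bimodule. Let $I(D)$ be Hamana's injective envelope of $D$. A *pseudo-expectation* for $A\subseteq B$ is a ucp map $B\to I(A)$ extending $\mathrm{id}_A$ (Pitts [Pi]). We define a *local pseudo-expectation* to be a local model $\pi:A\to D$ together with a ucp extension $\Phi:B\to I(D)$ of $\pi$. We regard $I(D)$ as an $A$-bimodule through $\pi$.

**Theorem B.** *Let $A\subseteq B$, and let $X\subseteq B$ be an $A$-subbimodule. The following are equivalent:*

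1. *$0\in C_A(x)$ for every $x\in X$;*
2. *for every local model $A\to D$, every bounded $A$-bimodule map $X\to I(D)$ is zero;*
3. *every local pseudo-expectation vanishes on $X$.*

**Theorem C.** *Let $A\subseteq B$ be any inclusion.*

1. *We have $\operatorname{dist}(C_A(x),A)=0$ for all $x\in B$ if and only if each local model $A\to D$ has exactly one ucp extension $B\to I(D)$.*
2. *The inclusion has the relative Dixmier property if and only if it has exactly one local pseudo-expectation.*

*In particular, if $A$ is simple and traceless, or is a finite factor, then $A\subseteq B$ has the relative Dixmier property if and only if it has a unique pseudo-expectation.*

No conditional expectation, finite index or regularity is assumed.

Section 7 answers Rørdam's Question 2.5 negatively. It also gives an inclusion with a unique pseudo-expectation that is not aperiodic. This answers a question of Kwaśniewski–Meyer [KM, Remark 7.5], recorded as open in [Za, Question 1.3].

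### Sources of ideas

The $2\times2$ embedding in Section 4 is Popa's [Po]. Splitting $A^{**}$ into finite and properly infinite parts follows [ART, R]. Averaging away one term of the little Grothendieck inequality is a device from work on the similarity problem; see [H1]. Step 3 of Proposition 3.1 uses it to pass from unitary to C\*-convex combinations; compare Magajna [Mag], and Zhou [Zh] for the weak\* setting. Lemma 5.1 is modelled on the proof in [KM] that injective envelopes contain no non-zero aperiodic bimodule.

## 2. Preliminaries

Let $\operatorname{Mix}(A)$ be the set of convex combinations of the maps $x\mapsto uxu^*$, $u\in U(A)$. It is closed under composition and acts contractively on all the bimodules below. We use the following known facts.

**(P1)** [Ham] The C\*-algebra $I(D)\supseteq D$ is *injective*: ucp maps into it extend from operator subsystems. It is also *rigid*: the identity is the only ucp map on $I(D)$ that fixes $D$ pointwise.

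**(P2)** (Choi) A ucp map whose restriction to $A$ is a homomorphism is an $A$-bimodule map.

**(P3)** (Kaplansky) If $M=\pi(A)''$, then $\pi(U(A))$ is strong\* dense in $U(M)$. Likewise the image of the unit ball of $A$ is strong\* dense in the unit ball of $M$.

**(P4)** (Dixmier) The centre-valued trace of a finite von Neumann algebra $M$ is a point-norm limit of a net in $\operatorname{Mix}(M)$.

**(P5)** (Little Grothendieck inequality [H2, Appendix]) If $V$ is a bounded linear map from a C\*-algebra to a Hilbert space, there are states $f,g$ such that $\|Va\|^2\le\|V\|^2(f(a^*a)+g(aa^*))$ for all $a$.

**(P6)** An automorphism $\beta$ of a simple C\*-algebra with $\|\beta-\mathrm{id}\|<2$ is inner. Indeed, $\beta$ is the exponential of a bounded \*-derivation [KR, Theorem 7], and that derivation is inner [S].

**Lemma 2.1.** *Let $A\subseteq B$.*

(a) *If a non-empty convex set $\mathcal C\subseteq B_{\rm sa}$ contains no $y$ with $\max\operatorname{sp}(y)<0$, then some state on $B$ is non-negative on $\mathcal C$.*

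(b) *Let $\varphi$ be a state on $B$, and let $(\pi,H,\xi)$ be the GNS triple of $\varphi|_A$. There is a ucp extension $\Psi_\varphi:B\to\mathbb B(H)$ of $\pi$ with $\langle\Psi_\varphi(x)\pi(a)\xi,\pi(a)\xi\rangle=\varphi(a^*xa)$ for $a\in A$, $x\in B$.*

(c) *Let $y\in B_+$, and let $\varphi$ be a state with $\varphi(u^*yu)\le r$ for all $u\in U(A)$. Then there are states $f,g$ on $A$ with*
$$\varphi(a^*ya)\le r\big(f(a^*a)+g(aa^*)\big)\qquad(a\in A).$$

(d) *If $D$ is simple, then $D'\cap I(D)=\mathbb C1$.*

*Proof.* (a) Separate $\mathcal C$ from the open convex cone $\{y:\max\operatorname{sp}(y)<0\}$. This gives a non-zero functional that is non-negative on $\mathcal C$ and non-positive on the cone. It is therefore positive.

(b) Compress the GNS representation of $\varphi$ to $\overline{\pi_\varphi(A)\xi_\varphi}$.

(c) By the Russo–Dye theorem, the map $a\mapsto\pi_\varphi(y^{1/2}a)\xi_\varphi$ has norm at most $r^{1/2}$. Apply (P5).

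(d) By rigidity, every unitary in $D'\cap I(D)$ is central in $I(D)$. So it suffices to show that $I(D)$ is simple. If $J$ is a proper closed ideal, then $D$ embeds in $I(D)/J$. Hence there is a ucp map $I(D)/J\to I(D)$ fixing $D$. Its composition with the quotient map is the identity by rigidity, so $J=0$. ∎

## 3. The localization principle

For $x\in B_{\rm sa}$ put
$$\mu(x)=\inf\{\max\operatorname{sp}(Tx):T\in\operatorname{Mix}(A)\}.$$

**Proposition 3.1.** *Let $A\subseteq B$, $x\in B_{\rm sa}$ and $c=\mu(x)$. At least one of the following holds.*

(I) *There is a state $\varphi$ on $B$ such that $\varphi|_A$ is an extremal trace and $\varphi(u^*xu)\ge c$ for all $u\in U(A)$.*

(II) *There are a traceless local model $\pi:A\to D$ and a ucp extension $\Phi:B\to I(D)$ of $\pi$ with $\Phi(x)\ge c1$.*

*Proof.* Replacing $x$ by $x-c1$, assume $c=0$. Let $K$ be the weak\* compact set of states $\varphi$ on $B$ with $\varphi(u^*xu)\ge0$ for all $u\in U(A)$. It is non-empty by Lemma 2.1(a).

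Regard $A^{**}\subseteq B^{**}$, and regard states on $B$ as normal states on $B^{**}$. By (P3), members of $K$ satisfy the same inequality for all $u\in U(A^{**})$.

**Step 1: splitting.** Let $e_1+e_2=1$ be the central projections of $A^{**}$ such that $e_1A^{**}$ is finite and $e_2A^{**}$ is properly infinite. Either may be zero. Take $\varphi\in K$ and put
$$\gamma_i=\inf\{\varphi(v^*xv):v\in U(e_iA^{**})\}.$$
Averaging the inequalities for the two unitaries $v_1\pm v_2$, where $v_i\in U(e_iA^{**})$, gives $\gamma_1+\gamma_2\ge0$. Also $\gamma_i=0$ if $\varphi(e_i)=0$. So for some $i$ we have both $\varphi(e_i)>0$ and $\gamma_i\ge0$. Replacing $\varphi$ by $\varphi(e_i\,\cdot\,e_i)/\varphi(e_i)$, we obtain $\varphi\in K$ with $\varphi(e_i)=1$.

**Step 2: the case $\varphi(e_1)=1$.** Let $E$ be the centre-valued trace of $e_1A^{**}$. By (P4) there is a net $T_\lambda\in\operatorname{Mix}(A^{**})$ with $e_1T_\lambda(a)\to E(e_1a)$ for all $a\in A$. The states $\varphi\circ T_\lambda|_B$ lie in $K$. Any cluster point is a member of $K$ whose restriction to $A$ is a trace.

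**Step 3: the case $\varphi(e_2)=1$.** Put $r=\|x\|$ and $y=r1-x\ge0$. Then $\varphi(u^*yu)\le r$ for $u\in U(A^{**})$. Let $f,g$ be states on $A^{**}$ given by Lemma 2.1(c). Choose $s_1,s_2,\ldots\in e_2A^{**}$ with $s_j^*s_j=e_2$ and mutually orthogonal ranges.

If $a_1,\dots,a_k\in A$ and $\sum_i a_i^*a_i=1$, then
$$\frac1n\sum_{j=1}^n\sum_i\varphi(s_j^*a_i^*ya_is_j)
\le r\Big(f(e_2)+\frac1n\sum_i g\Big(a_i\sum_{j=1}^ns_js_j^*\,a_i^*\Big)\Big)
\le r\Big(1+\frac kn\Big).$$
Let $\psi$ be a weak\* cluster point of the states $\frac1n\sum_{j\le n}\varphi(s_j^*\cdot s_j)$ on $B$. Then
$$\psi\Big(\sum_ia_i^*xa_i\Big)\ge0\quad\text{whenever }a_i\in A\text{ and }\sum_ia_i^*a_i=1.\tag{3.1}$$

Now let $\mathcal C$ be the convex cone of all finite sums $\sum a_i^*xa_i$ with $a_i\in A$ arbitrary. Suppose $\sum a_i^*xa_i\le-\varepsilon1$ for some $\varepsilon>0$. Then $h=\sum a_i^*a_i$ satisfies $rh\ge\varepsilon1$, so $h$ is invertible. The elements $a_ih^{-1/2}$ then contradict (3.1).

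By Lemma 2.1(a), there is therefore a state $\psi'$ with $\psi'(a^*xa)\ge0$ for all $a\in A$. This says that $\Psi_{\psi'}(x)\ge0$.

Let $\sigma=\Psi_{\psi'}|_A$, a representation of $A$ on a Hilbert space $H$. Choose a maximal ideal $\mathfrak m\supseteq\ker\sigma$ and put $D=A/\mathfrak m$. The homomorphism $\sigma(A)\to D$ extends to a ucp map $\mathbb B(H)\to I(D)$. Composing it with $\Psi_{\psi'}$ gives a ucp map $\Phi:B\to I(D)$ that extends the quotient map and has $\Phi(x)\ge0$.

If $D$ has no trace, (II) holds. Otherwise, extend a trace of $D$ to a state $\omega$ on $I(D)$. By (P2), $\omega\circ\Phi$ lies in $K$, and it restricts to a trace on $A$.

**Step 4: passing to an extremal trace.** We may now assume that some member of $K$ restricts to a trace. For a trace $\tau$ on $A$ put
$$F(\tau)=\max\Big\{\inf_{u\in U(A)}\varphi(u^*xu):\varphi\text{ a state on }B,\ \varphi|_A=\tau\Big\}.$$
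The maximum exists because the infimum is upper semicontinuous in $\varphi$. Each set $\{F\ge t\}$ is a continuous image of a compact set, so $F$ is upper semicontinuous. We know that $\sup F\ge0$. If $F$ is convex, Bauer's maximum principle gives an extremal trace $\tau$ with $F(\tau)\ge0$, which is (I).

To prove convexity, let $\tau=t_1\tau_1+t_2\tau_2$ be a convex combination of traces with $t_1,t_2>0$. Let $\varphi$ attain $F(\tau)$. Let $M=\pi_\tau(A)''$, with centre $Z$ and trace vector $\xi$, and put $\Psi=\Psi_\varphi$. By (P3),
$$\langle\Psi(x)u\xi,u\xi\rangle\ge F(\tau)\qquad(u\in U(M)).\tag{3.2}$$
Average the maps $v^*\Psi(\cdot)v$ over $v\in U(Z)$ with an invariant mean. The result is still a ucp extension of $\pi_\tau$ satisfying (3.2). So we may assume $\Psi(B)\subseteq Z'$.

Since $\tau_i\le\tau/t_i$, there are $h_i\in Z_+$ with $\tau_i=\langle\pi_\tau(\cdot)h_i\xi,\xi\rangle$ and $t_1h_1+t_2h_2=1$. Then $\varphi_i=\langle\Psi(\cdot)h_i\xi,\xi\rangle$ is a state on $B$ extending $\tau_i$.

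Given $u_1,u_2\in U(A)$, define normal hermitian functionals on $Z$ by
$$\nu_i(h)=\langle\Psi(u_i^*xu_i)h\xi,\xi\rangle.$$
The Jordan decomposition of $\nu_1-\nu_2$ gives a projection $p\in Z$ such that $\nu=\nu_1(p\,\cdot)+\nu_2((1-p)\,\cdot)$ satisfies $\nu\le\nu_1$ and $\nu\le\nu_2$. Applying (3.2) to $u=\pi_\tau(u_1)p+\pi_\tau(u_2)(1-p)$ gives $\nu(1)\ge F(\tau)$. Therefore
$$\sum_it_i\varphi_i(u_i^*xu_i)=\sum_it_i\nu_i(h_i)\ge\nu(t_1h_1+t_2h_2)\ge F(\tau).$$
Taking infima over $u_1$ and $u_2$ gives $t_1F(\tau_1)+t_2F(\tau_2)\ge F(\tau)$. ∎

## 4. Proof of Theorem A

Put $c=\operatorname{dist}(0,C_A^\alpha(b))$.

**Lower bound.** If $\pi\circ\alpha=\operatorname{Ad}w\circ\pi$, then
$$\pi(vb\alpha(v)^*)w=\pi(v)\,\pi(b)w\,\pi(v)^*\qquad(v\in U(A)).\tag{4.1}$$
So for $b'\in C_A^\alpha(b)$ we have $\pi(b')w\in C_D(\pi(b)w)$. Hence every value of a state on $\pi(b')w$ is also the value of a state on $\pi(b)w$. In the tracial case the two elements have the same trace. In both cases $\|b'\|\ge d_\pi(b)$, and so $c\ge d_\pi(b)$.

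**Upper bound.** We may assume $c>0$. Embed $A$ in $B=M_2(A)$ by $\iota(a)=\operatorname{diag}(a,\alpha(a))$. For $a\in A$ put $x_a=ae_{12}+a^*e_{21}$. Then
$$\max\operatorname{sp}(x_a)=\|x_a\|=\|a\|,\qquad\iota(v)x_a\iota(v)^*=x_{va\alpha(v)^*}.$$
Thus $\mu(x_b)=c$. We apply Proposition 3.1 to $x_b$, and in each case find $\pi$ with $d_\pi(b)\ge c$.

*Case (I).* Let $\tau=\varphi\circ\iota$, $\pi=\pi_\tau$ and $M=\pi(A)''$. Put $\ell(a)=2\varphi(ae_{12})$. Since $\operatorname{Re}\ell(a)=\varphi(x_a)$, we have $\|\ell\|\le1$, and $\operatorname{Re}\ell\ge c$ on $C^\alpha_A(b)$.

Since $ae_{12}=\iota(a)e_{12}$, the Cauchy–Schwarz inequality gives $|\ell(a)|\le2\|\pi(a)\|_2$. So $\ell$ induces a $\|\cdot\|_2$-continuous functional on $M$, again denoted $\ell$. By (P3), $|\ell(m)|\le\|m\|$ for all $m\in M$.

The closure of $\pi(C_A^\alpha(b))$ in $L^2(M)$ is convex. It lies in $M$, because balls of $M$ are $\|\cdot\|_2$-complete. Let $m$ be its unique element of least $\|\cdot\|_2$-norm. Then $\|m\|\ge\operatorname{Re}\ell(m)\ge c$.

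By uniqueness, $\pi(v)m\pi(\alpha(v))^*=m$ for all $v\in U(A)$. Hence $m^*m$ and $mm^*$ are central in the factor $M$. So $m=\|m\|w^*$ for a unitary $w\in M$ with $\pi\circ\alpha=\operatorname{Ad}w\circ\pi$. By (4.1),
$$\tau(\pi(b)w)=\tau(mw)=\|m\|\ge c.$$

*Case (II).* Put $z=2\Phi(e_{12})\in I(D)$. Since $e_{12}\iota(a)=\iota(\alpha(a))e_{12}$, (P2) gives
$$z\pi(a)=\pi(\alpha(a))z,\qquad\operatorname{Re}(\pi(a)z)=\Phi(x_a)\qquad(a\in A).$$
By Lemma 2.1(d), $z^*z$ and $zz^*$ are scalars. Also $z\neq0$, because $\Phi(x_b)\ge c1$. So $z=sw$, where $s>0$ and $w\in U(I(D))$ satisfies $\pi\circ\alpha=\operatorname{Ad}w\circ\pi$. Since $\|\operatorname{Re}(\lambda z)\|=\|\Phi(x_{\lambda1})\|\le1$ for all $\lambda\in\mathbb T$, we have $s\le1$. Hence
$$\operatorname{Re}(\pi(b)w)\ge c1.\tag{4.2}$$

It remains to show that $w\in D$. This also follows from [SW], but (4.2) allows a direct proof. By (4.2), $\pi(b)$ is invertible. Write $\pi(b)=hv$ with $h\in D$ positive and invertible and $v\in U(D)$, and put $w_1=vw$.

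For $\lambda\in\operatorname{sp}(w_1)$, choose a state $\rho$ on $I(D)$ with $\rho(w_1)=\lambda$. Since $|\lambda|=1$, the Cauchy–Schwarz inequality gives $\rho(hw_1)=\rho(h)\lambda$. So $\operatorname{Re}\lambda>0$ by (4.2). By compactness of the spectrum, $\|w_1-t1\|<1$ for small $t>0$.

The unitary $w_1$ normalizes $D$, and
$$\|\operatorname{Ad}w_1|_D-\mathrm{id}\|\le2\|w_1-t1\|<2.$$
By (P6) and Lemma 2.1(d), $w_1\in D$. Thus $w\in D$, and (4.2) gives $d_\pi(b)\ge c$. This proves the formula.

**The equivalences.** The implication (1)⇒(2) is [R, Theorem 2.18(i)], which does not assume separability. The implication (3)⇒(1) follows from the formula.

For (2)⇒(3), suppose that $\alpha$ is inner at $\pi$. If $\pi$ is traceless, then $\ker\pi$ is invariant and $\alpha$ is inner on the quotient. If $\pi=\pi_\tau$, then $\tau$ is invariant, and $\pi_\tau(A)''$ is an invariant finite central summand of $A^{**}$ on which $\bar\alpha_{\rm fin}$ is inner. Either way (2) fails. ∎

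## 5. Proof of Theorem B

Call an $A$-subbimodule $X$ of a C\*-algebra *null* if $\inf\{\|Tx\|:T\in\operatorname{Mix}(A)\}=0$ for all $x\in X$. Adjoints, closures, and images under bounded bimodule maps of null bimodules are null. The sum of two null bimodules is null as well: given $x+y$, first choose $T$ with $Tx$ small, and then $T'$ with $T'Ty$ small.

**Lemma 5.1.** *Let $D$ be simple, and let $Y\subseteq I(D)$ be a non-zero self-adjoint $D$-subbimodule, not necessarily closed. Then $Y$ contains an element $y\ge1$.*

*Proof.* Suppose not. Then $D\cap Y$ is an ideal of $D$ not containing $1$, so it is zero. Hence $Q(d+y)=d$ defines a unital \*-preserving map on the operator system $D+Y$. We show that $Q$ is completely positive.

Let $d+y\ge0$ with $d\in M_n(D)$ and $y\in M_n(Y)$. Then $d=d^*$. Suppose that the negative part $d_-$ is non-zero. Then $d_-^3$ has a non-zero diagonal entry $h\in D_+$. The corresponding column $k$ of $d_-$ satisfies $k^*dk=-h$, so $k^*yk\ge h$. By simplicity, $\sum a_i^*ha_i=1$ for finitely many $a_i\in D$. Then $\sum a_i^*k^*yka_i$ is an element of $Y$ that is $\ge1$, contrary to assumption. So $d\ge0$.

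By injectivity, $Q$ extends to a ucp map on $I(D)$. This map fixes $D$ and vanishes on $Y\neq0$, contradicting rigidity. ∎

**Lemma 5.2.** *If $\pi:A\to D$ is a local model, then $I(D)$ contains no non-zero null $A$-subbimodule.*

*Proof.* Suppose $Y$ is one. Passing to $Y+Y^*$, assume that $Y$ is self-adjoint. If $\pi$ is traceless, then $\pi(A)=D$, and Lemma 5.1 gives $y\in Y$ with $y\ge1$. Then $Ty\ge1$ for all $T$, a contradiction.

If $\pi=\pi_\tau$, apply Lemma 5.1 to $\operatorname{span}DYD$. We get
$$y=\sum_{i=1}^km_iy_in_i\ge1,\qquad m_i,n_i\in D,\quad y_i\in Y.$$
Let $\Sigma$ be the non-empty set of states on $I(D)$ that extend the trace of $D$. For $\sigma\in\Sigma$, $m\in D$ and $z\in I(D)$, both $|\sigma(mz)|$ and $|\sigma(zm)|$ are at most $\|m\|_2\|z\|$.

Using (P3), approximate the $m_i$ and $n_i$ boundedly in $\|\cdot\|_2$ by elements of $\pi(A)$. This gives $y'\in Y$ with $\operatorname{Re}\sigma(y')\ge\frac12$ for every $\sigma\in\Sigma$. The set $\Sigma$ is invariant under composition with $\operatorname{Mix}(A)$. So $\|Ty'\|\ge\frac12$ for all $T$, a contradiction. ∎

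Lemma 5.2 gives (1)⇒(2) in Theorem B, and (P2) gives (2)⇒(3).

*Proof of (3)⇒(1).* Replacing $X$ by $X+X^*$, assume that $X$ is self-adjoint.

**Claim.** *If $x=x^*\in X$ and $x\le1$, then $\mu(x)\le\frac12$.*

Suppose $c=\mu(x)>\frac12$. Alternative (II) of Proposition 3.1 contradicts (3), so (I) holds for some $\varphi$. Let $\tau=\varphi|_A$, and let $M=\pi_\tau(A)''\subseteq\mathbb B(H)$ have trace vector $\xi$. Put
$$\Psi=\Psi_\varphi,\qquad y=1-x\ge0,\qquad r=1-c<\tfrac12.$$
By (P3), $\langle\Psi(y)u\xi,u\xi\rangle\le r$ for all $u\in U(M)$. Lemma 2.1(c), applied to $M\subseteq\mathbb B(H)$, gives states $f,g$ on $M$, not necessarily normal, with
$$\langle\Psi(y)a\xi,a\xi\rangle\le r\big(f(a^*a)+g(aa^*)\big)\qquad(a\in M).$$

*Replacing $f$ by $\tau$.* For $u\in U(M)$, let $R_u\in M'$ be the unitary $a\xi\mapsto au\xi$. For $T=\sum t_ju_j^*(\cdot)u_j\in\operatorname{Mix}(M)$, the map $\Psi_T=\sum t_jR_{u_j}^*\Psi(\cdot)R_{u_j}$ is a ucp extension of $\pi_\tau$. It satisfies
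$$\langle\Psi_T(y)a\xi,a\xi\rangle\le r\big(f(T(a^*a))+g(aa^*)\big).$$
By (P4), choose a net of such $T$ converging pointwise to $\tau(\cdot)1$. A point-weak\* cluster point $\Psi'$ of the $\Psi_T$ is a ucp extension of $\pi_\tau$ with
$$\langle\Psi'(y)a\xi,a\xi\rangle\le r\big(\tau(a^*a)+g(aa^*)\big)\qquad(a\in M).\tag{5.1}$$

*Dominating $g$ on a corner.* Take a maximal orthogonal family of projections $q_i\in M$ with $g(q_i)>\tau(q_i)$, and put $p=1-\sum q_i$. If the family is non-empty, then $\sum\tau(q_i)<\sum g(q_i)\le1$. So in any case $p\ne0$. By maximality, $g(q)\le\tau(q)$ for every projection $q\le p$. By the spectral theorem, $g\le\tau$ on $(pMp)_+$.

Applying (5.1) to $a\in pM$ now gives $p\Psi'(y)p\le2rp$. Let $P:\mathbb B(H)\to I(M)$ be a ucp extension of $\mathrm{id}_M$. Then $\Phi=P\circ\Psi'$ is a local pseudo-expectation, so $\Phi(y)=1$ by (3). Since $P$ is an $M$-bimodule map,
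$$p=p\Phi(y)p\le2rp.$$
This contradicts $2r<1$ and proves the claim.

By scaling, if $x=x^*\in X$ and $x\le t1$ with $t>0$, then $Tx\le\frac23t1$ for some $T\in\operatorname{Mix}(A)$. Since $Tx\in X$, we can iterate. So for every $\varepsilon>0$ there is $T$ with $Tx\le\varepsilon1$. Applying this to $-Tx$ gives $T'$ with $-\varepsilon1\le T'Tx\le\varepsilon1$. For general $x\in X$, average the real part first and then the imaginary part. ∎

## 6. Proof of Theorem C

By injectivity, every local model has at least one ucp extension.

**Part (1).** Suppose that $\operatorname{dist}(C_A(x),A)=0$ for all $x$. Let $\Phi_1,\Phi_2$ extend the same local model. The bimodule map $\theta=\Phi_1-\Phi_2$ vanishes on $A$, so
$$\|T\theta(x)\|=\|\theta(Tx)\|\le2\operatorname{dist}(Tx,A).$$
Thus $\theta(B)$ is null, and $\theta=0$ by Lemma 5.2.

For the converse, we first construct faithful representations $j_1,j_2:B\to\mathbb B(H)$ that agree on $A$ and satisfy
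$$\|j_1(x)-j_2(x)\|\ge2\operatorname{dist}(x,A)\qquad(x\in B).\tag{6.1}$$
For $x\in B\setminus A$, choose a norm-one functional $f$ that vanishes on $A$ and has $f(x)=\operatorname{dist}(x,A)$. Write $f=\langle\sigma(\cdot)\xi,\eta\rangle$, with $\sigma$ a representation and $\xi,\eta$ unit vectors. Let $p$ be the projection onto $\overline{\sigma(A)\xi}$, and put $s=2p-1$. Then $s$ commutes with $\sigma(A)$, $s\xi=\xi$ and $s\eta=-\eta$. Hence
$$\langle(\sigma(x)-s\sigma(x)s)\xi,\eta\rangle=2\operatorname{dist}(x,A).$$
Let $j_1$ be the direct sum over $x$ of the representations $\sigma$, and let $j_2$ be the direct sum of the representations $s\sigma(\cdot)s$. Add the same faithful representation to both. This gives (6.1).

Now assume that extensions of local models to $B$ are unique. Identify $A$ with $j_1(A)$, and consider the bimodule $X=(j_1-j_2)(B)\subseteq\mathbb B(H)$. If $\Phi$ is a local pseudo-expectation for $A\subseteq\mathbb B(H)$, then $\Phi\circ j_1=\Phi\circ j_2$ by uniqueness. So $X$ is null by Theorem B. Since $T(j_1(x)-j_2(x))=j_1(Tx)-j_2(Tx)$, inequality (6.1) gives $\operatorname{dist}(C_A(x),A)=0$.

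**Part (2).** Suppose that the inclusion has the relative Dixmier property. By part (1), it suffices to show that $A$ has only one local model.

If $a\in A$ and $\lambda1\in C_A(a)$, then $\tau(a)=\lambda$ for every trace $\tau$. So $A$ has at most one trace. If $a$ lies in a maximal ideal, then $\lambda=0$. If there were two distinct maximal ideals, we could choose $a$ in the first with $1-a$ in the second, giving both $\lambda=0$ and $\lambda=1$. So there is a unique maximal ideal $\mathfrak m$, and any trace vanishes on it.

If $A$ has a trace, then so does $A/\mathfrak m$, and the only local model is the tracial one. Otherwise the only local model is $A\to A/\mathfrak m$.

Conversely, suppose that there is exactly one local pseudo-expectation. Then there is exactly one local model $\pi$. For $a\in A_{\rm sa}$, put $t(a)=\tau(a)$ if $\pi=\pi_\tau$, and $t(a)=\min\operatorname{sp}\pi(a)$ if $\pi$ is traceless. Proposition 3.1 for the inclusion $A\subseteq A$ gives $\mu(a)\le t(a)$.

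Given $\varepsilon>0$, choose $T$ with $Ta\le(t(a)+\varepsilon)1$. In both cases $\mu(-Ta)\le t(-Ta)\le-t(a)$. So there is $T'$ with $\|T'Ta-t(a)1\|\le\varepsilon$. Treating real and imaginary parts in turn, and using part (1), we get
$$\operatorname{dist}(C_A(x),\mathbb C1)=0\qquad(x\in B).$$
Starting from $x_0=x$, choose $x_n\in C_A(x_{n-1})$ and scalars $\lambda_n$ with $\|x_n-\lambda_n1\|\le2^{-n}$. Then $\|x_k-\lambda_n1\|\le2^{-n}$ for all $k\ge n$. So $(x_n)$ converges to a scalar in $C_A(x)$.

Finally, if $A$ is simple and traceless, or is a finite factor, then its only local model is $\mathrm{id}_A$. This gives the last assertion. ∎

## 7. Two examples

**Proposition 7.1.** *There are a separable C\*-algebra $A$ and an automorphism $\alpha$ without (SAveP) such that $\operatorname{Ad}u\circ\alpha$ has (AveP) for every $u\in U(A)$.*

*Proof.* Let $D_0=\bigotimes_{\mathbb Z}\mathcal O_\infty$, and let $\beta$ be the shift. The algebra $D_0$ is simple and traceless, and $[1]\ne0$ in $K_0(D_0)\cong\mathbb Z$.

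Let $p_k$ be the copy in the $k$-th factor of a fixed non-trivial projection. Every inner automorphism $\gamma$ satisfies $\|\gamma(p_k)-p_k\|\to0$, while $\|\beta^n(p_k)-p_k\|=1$ for $n\ne0$. So all non-zero powers of $\beta$ are outer. By Kishimoto's theorem [Ki], $D=D_0\rtimes_\beta\mathbb Z$ is simple.

Let $w\in D$ be the canonical unitary. The Pimsner–Voiculescu boundary map $K_1(D)\to K_0(D_0)$ vanishes on the image of $K_1(D_0)$ and sends $[w]$ to $\pm[1]$ [PV]. Hence $[vw]\ne0$ in $K_1(D)$ for all $v\in U(D_0)$.

Put
$$A=\{f\in C([0,1],D):f(0)\in D_0\},\qquad\alpha(f)(t)=wf(t)w^*.$$
Since $A\supseteq D_0$, it has no trace. In a simple quotient of $A$, the central subalgebra $C[0,1]$ maps to the scalars. So the local models are exactly the evaluations $\pi_t$, $t\in[0,1]$.

The automorphism $\alpha$ is not inner at $\pi_0$. For $t>0$ it is inner at $\pi_t$, implemented by $w$. By Theorem A it does not have (SAveP).

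Let $u\in U(A)$ and $t>0$. Then $[u(t)w]=[u(0)w]\neq0$, so the spectrum of $u(t)w$ is the whole circle. Hence some state vanishes on $u(t)w$, that is, $d_{\pi_t}(u)=0$. Theorem A gives $0\in C_A^\alpha(u)$. Since $C_A^{\operatorname{Ad}u\circ\alpha}(1)=C_A^\alpha(u)u^*$, the automorphism $\operatorname{Ad}u\circ\alpha$ has (AveP). ∎

An inclusion $A\subseteq B$ is *aperiodic* [KM] if, for all $x\in B$ and $\varepsilon>0$, every non-zero hereditary subalgebra of $A$ contains a positive element $h$ of norm one with $\operatorname{dist}(hxh,A)<\varepsilon$. Aperiodicity implies uniqueness of the pseudo-expectation [KM, Theorem 3.6]. Cut-downs of this kind also drive Rørdam's proof of his sufficient condition. The next example shows that they need not exist in the setting of Theorem C.

**Proposition 7.2.** *There is an inclusion $\mathcal O_2\subseteq B$, with $B$ separable, that has the relative Dixmier property and a unique pseudo-expectation but is not aperiodic.*

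*Proof.* Embed $A=\mathcal O_2$ in $\prod_\rho\mathbb B(H_\rho)$, using the GNS triples $(\pi_\rho,H_\rho,\xi_\rho)$ of all pure states $\rho$. Let $J$ be the norm closure of the set of families $(x_\rho)$ with $\sup_\rho\|x_\rho\|_1<\infty$, where $\|\cdot\|_1$ is the trace norm. This is a proper closed ideal of the product, so $A\cap J=0$.

Let $e=(e_\rho)\in J$, where $e_\rho$ is the projection onto $\mathbb C\xi_\rho$. Put $B=C^*(A,e)$. Then $B=A+(B\cap J)$.

For $n=2^k$, the algebra $A$ contains a unital copy of $M_n$. Writing $H_\rho=\mathbb C^n\otimes H'_\rho$ accordingly, we have
$$\Big\|\int_{U(M_n)}ux_\rho u^*\,du\Big\|=\frac1n\|(\operatorname{Tr}\otimes\mathrm{id})(x_\rho)\|\le\frac1n\|x_\rho\|_1.$$
So $J$ is null, and $\operatorname{dist}(C_A(x),A)=0$ for all $x\in B$. Since $A$ is simple and traceless, Theorem C gives a unique pseudo-expectation and the relative Dixmier property.

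Now let $h\in A_+$ have norm one. Choose a pure state $\rho$ with $\rho(h)=1$. Then $\pi_\rho(h)\xi_\rho=\xi_\rho$, so $\|heh\|=1$. For $a\in A$ this gives $\|heh-a\|\ge1-\|a\|$. Passing to the quotient by $J$ gives $\|heh-a\|\ge\|a\|$. Thus $\operatorname{dist}(heh,A)\ge\frac12$ for every such $h$, and the inclusion is not aperiodic. ∎

The pseudo-expectation in this example vanishes on $e$. So the example does not decide whether a unique *faithful* pseudo-expectation forces aperiodicity.
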